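\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,fullpage,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{prop}

\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\dg}[1]{({}^{\dag}#1)}
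\newcommand{\sh}[1]{({}^{!}#1)}
\newcommand{\Diso}{D_{\mathrm{isoc}}}
\newcommand{\Db}[2]{D^{\mathrm b}_{\mathrm{#1}}(\D^{\dag}_{(#2)/K})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On the preservation of overconvergence under the direct image\\ by an arbitrary proper morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the language of arithmetic $\D$-modules, we extend Berthelot's conjecture to proper morphisms that are not smooth. Suppose that a proper morphism of smooth varieties is smooth, or only locally acyclic, outside a closed subset of relative dimension $\delta$. We prove that the cohomology of the direct image of any overconvergent isocrystal is an overconvergent isocrystal in every degree $j$ with $|j|>\delta$. This range is optimal, and no Frobenius structure is needed. We also treat singular varieties and singular coefficients, and prove a converse for isolated singularities.
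\end{abstract}

\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$, with fraction field $K$ and perfect residue field $k$. Berthelot's conjecture \cite[4.3]{B1}, in the form with coefficients due to Tsuzuki \cite{Ts}, predicts that higher direct images by a proper and smooth morphism of $k$-varieties preserve overconvergent isocrystals. Berthelot and Tsuzuki treated liftable morphisms, and Shiho \cite{Sh} proved a weak form; the different versions are compared in \cite{L1}. Ertl and Vezzani \cite{EV} settled the case of constant coefficients. Qin \cite{Q} has recently proved the conjecture with arbitrary coefficients, and reports an independent proof by D'Addezio.

A version for arithmetic $\D$-modules was obtained earlier by Caro \cite{C}, and we work in his setting. A couple $(Y,X)$ is \emph{properly $d$-realizable} if $X$ has an immersion into a proper smooth formal $\V$-scheme such that $X\setminus Y$ is the trace of a divisor. To such a couple he attaches the category $\Db{surcoh}{Y,X}$ of overcoherent complexes, and a subcategory $\Db{isoc}{Y,X}$. For $Y$ smooth, the latter consists of the complexes whose cohomology modules are overconvergent isocrystals on $(Y,X)$. For $Y$ singular, this is required after every pull-back to a couple whose open part is smooth. Let
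\[
a\colon (Y',X')\to (Y,X)
\]
be a proper morphism of such couples with $a^{-1}(Y)=Y'$, and let $b\colon Y'\to Y$ be the induced morphism. Caro's theorem \cite[4.4.3]{C} says that $a_+$ preserves $D^{\mathrm b}_{\mathrm{isoc}}$ when $b$ is smooth.

\bigskip
In this article $b$ is an arbitrary proper morphism. We call $b$ \emph{acyclic} if it satisfies the conclusion of the smooth base change theorem for constant coefficients (\ref{def-acyclic}). This condition is local on $Y'$. It holds where $b$ is smooth, and also where $b$ is a product family with arbitrarily singular fibre. Choose a closed subset $\Sigma\subset Y'$ outside which $b$ is acyclic, for instance the non-smooth locus, and put
\[
\delta=\max_{y\in Y}\dim\Sigma_y\qquad(\delta=-\infty\text{ if }\Sigma=\emptyset).
\]

\begin{intro}[see \ref{main} and \ref{main-isoc}]\label{thA}
Let $\E\in\Db{isoc}{Y',X'}$ have its cohomology in degrees $[\alpha,\beta]$.
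\begin{enumerate}
\item If $Y$ is smooth, then $\H^j(a_+\E)$ is an overconvergent isocrystal on $(Y,X)$ for all $j\notin[\alpha-\delta,\beta+\delta]$. In particular, if $Y'$ is also smooth and $\E$ is an overconvergent isocrystal, this holds for $|j|>\delta$.
\item If $b$ is acyclic, then $a_+\E\in\Db{isoc}{Y,X}$, with no hypothesis on $Y$.
\end{enumerate}
\end{intro}

We assume neither flatness, nor projectivity, nor a Frobenius structure. Caro's theorem is the case where $b$ is smooth. In Theorem \ref{main} the coefficients may be singular too. That theorem applies to every overholonomic $F$-complex, so also to non-proper morphisms after compactification.

\begin{intro}[see \ref{sharp} and \ref{converse}]\label{thB}\leavevmode
\begin{enumerate}
\item The range $|j|>\delta$ is optimal. For all $0\le\delta\le n$ there is a projective morphism of smooth varieties, of relative dimension $n$, for which the conclusion fails in every degree $|j|\le\delta$.
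\item If $\delta\le0$, then $a_+$ preserves $D^{\mathrm b}_{\mathrm{isoc}}$ if and only if $b$ is acyclic. This can be tested on any single object with nowhere vanishing fibres, such as the constant one.
\end{enumerate}
\end{intro}

To help locate the smallest possible $\Sigma$, we show that where $b$ is a set-theoretic relative complete intersection, acyclicity is equivalent to its $\ell$-adic counterpart (\ref{ell}).

The model for Theorem \ref{thA} is the $\ell$-adic theory of vanishing cycles; see Katz \cite{Ka} and Illusie \cite{I}. For $p$-adic coefficients of Frobenius type, nearby cycles were constructed by Abe and Caro \cite{AC2,A2}, and Lazda \cite{L2} proved a local acyclicity theorem for relative curves. For the same coefficients, Xu and Zhu \cite[2.8]{XZ} developed universal local acyclicity, and we claim no novelty for the case of \ref{main} with a Frobenius structure and $\Sigma=\emptyset$.

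Without Frobenius, neither the local monodromy theorem nor the stability of overholonomicity under tensor products is available. We replace them by testing the direct image against its own dual, and we show that this test reduces to constant coefficients. The idea is in the spirit of Lu and Zheng's description of local acyclicity as dualizability \cite{LZ}. We also use Beilinson's logarithmic modules \cite{Be}, and solutions in residue discs as in Le Stum \cite{LS}. The passage from convergence to overconvergence is Caro's.

Two limitations should be stated. Our results concern $a_+$, and we assert nothing about the sheaves $R^ib_{\mathrm{rig}*}$ of a singular morphism. Moreover, we could not remove the complete intersection hypothesis from the $\ell$-adic comparison. We show in \ref{obstruction} that doing so would settle a case of the independence of $\ell$ of Betti numbers of singular varieties.

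\medskip
\noindent{\bf Notation.} We fix an automorphism of $\V$ lifting a power $F$ of Frobenius. Varieties are assumed to admit an immersion into a proper smooth formal $\V$-scheme. Our categories depend only on the underlying reduced varieties. We often denote a closed subset and its inverse images by the same letter. A functor has \emph{amplitude} $[u,v]$ if it sends $D^{[\alpha,\beta]}$ into $D^{[\alpha+u,\beta+v]}$. A \emph{thick} subcategory is a full triangulated subcategory closed under direct summands.

\medskip
\noindent{\bf Convention.} As in \cite{C}, overholonomicity is required to persist under every extension of the base $\V$.

\section{Reminders and complements on arithmetic $\D$-modules}

\subsection{Cohomological operations}

\begin{vide}[Overholonomic complexes]\label{operations}
For a variety $V$, put $D(V)=\Db{surhol}{V,V}$. Its objects are the overholonomic $\D^\dag_{\mathfrak P,\Q}$-complexes supported in $V$, where $\mathfrak P$ is a suitable smooth formal scheme in which $V$ is closed. If $V$ is affine, any smooth affine $\mathfrak P$ will do, by the Berthelot--Kashiwara theorem. The following facts need no Frobenius structure; see \cite{C3}, \cite[\S4]{C}, \cite[\S1]{AC1} and \cite[\S1]{AC2}.
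\begin{enumerate}
\item The usual t-structure restricts to $D(V)$. The objects of the heart, called \emph{modules}, have finite length. The duality $\DD$ is a t-exact anti-involution.
\item There is a functor $f^!$ for each morphism $f$, and a functor $f_+$ for each proper morphism. The latter is left adjoint to $f^!$, and commutes with $\DD$ and with base change. If $f$ is a smooth morphism of smooth varieties, of relative dimension $n$, then $f^![-n]$ is t-exact and commutes with $\DD$ \cite{A1}.
\item For $W\subset V$ closed, $D(W)$ is the subcategory of complexes supported in $W$. The inclusion has the right adjoint $\Gamma_W=\mathbb R\underline\Gamma^\dag_W$, and $\Gamma_W\Gamma_{W'}=\Gamma_{W\cap W'}$. We write the localization triangle and its conjugate by $\DD$ as
\[
\Gamma_WM\to M\to M\dg W\to,\qquad M\sh W\to M\to\Lambda_WM\to .
\]
The first commutes with $f^!$, and both commute with proper $f_+$. If $W=V(h)$, then $\dg W$ and $\sh W$ are t-exact. In that case $\Gamma_W$ has amplitude $[0,1]$ and $\Lambda_W$ has amplitude $[-1,0]$.
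\end{enumerate}
\end{vide}

\begin{vide}[Tensor product]
Overcoherent complexes embed fully faithfully in Berthelot's category of quasi-coherent inductive systems, compatibly with the operations \cite{C6}. This larger category carries the completed derived tensor product $\otimes$ over $\O_{\mathfrak P}$, which is right exact. Put $M\tot N=M\otimes N[-\dim P]$. The product $\tot$ commutes with $f^!$ and $\Gamma_W$, and satisfies the projection formula $f_+(M\tot f^!N)\cong f_+M\tot N$ \cite{C1,C5}. Its unit on $V$ is $\omega_V$, the extraordinary inverse image of $K$. If $V$ is smooth, then $\omega_V=\O[\dim V]$, where $\O$ is the constant isocrystal. On isocrystals, $\otimes$ is the usual tensor product.
\end{vide}

\begin{vide}[Isocrystals]\label{isocrystals}
Put $\Diso(V)=\Db{isoc}{V,V}$. These categories are stable under $f^!$. For $V$ smooth, an \emph{isocrystal} on $V$ means a convergent isocrystal, regarded as a module. It is overholonomic \cite[1.2.10]{C}. Every object of $D(V)$ restricts to an object of $\Diso$ on some smooth dense open subset \cite[4.4.4]{C}.

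Let $H$ be a divisor of $P$, possibly empty. A coherent $\D^\dag_{\mathfrak P}\dg H_\Q$-module $L$ which is an isocrystal outside $H$ is an isocrystal overconvergent along $H$ (Berthelot; see \cite[4.2.7]{C}). Such an $L$ is perfect over $\D^\dag_{\mathfrak P}\dg H_\Q$, and its dual over this ring is the dual isocrystal $L^\vee$ \cite{C2}.
\end{vide}

For a closed point $x$, we call $i_x^!M$ the \emph{fibre} of $M$ at $x$, and we put $i_x^+=\DD i_x^!\DD$.

\begin{lemm}\label{pointwise}
A complex $M\in D(V)$ lies in $D^{\ge\alpha}$ if and only if every irreducible closed subset $W$ has a dense open subset on which $i_x^!M\in D^{\ge\alpha+\dim W}$. In particular, $M=0$ if all its fibres vanish.
\end{lemm}

\begin{proof}
The fibres of an isocrystal on a smooth variety of dimension $w$ lie in degree $w$. By \ref{isocrystals}, the condition on $W$ therefore says that $\Gamma_WM\in D^{\ge\alpha}$ near the generic point of $W$. It is necessary because $\Gamma_W$ is left exact. Conversely, let $j$ be minimal with $\H^jM\ne0$, and let $W$ be a component of the support of $\H^jM$. Near the generic point of $W$ we have $\H^j\Gamma_WM=\H^0\Gamma_W\H^jM=\H^jM$. Hence $j\ge\alpha$.
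\end{proof}

\begin{lemm}\label{fibredim}
Let $f$ have fibres of dimension $\le n$. Then $f^!D^{\ge0}\subset D^{\ge-n}$. If $f$ is proper, $f_+$ has amplitude $[-n,n]$.
\end{lemm}

\begin{proof}
The first assertion follows from \ref{pointwise}, since $\dim\overline{f(W)}\ge\dim W-n$. Adjunction then gives $f_+D^{\le0}\subset D^{\le n}$, and duality gives the other bound.
\end{proof}

\subsection{Complexes generated by isocrystals}

\begin{defi}
Let $\CC(V)$ be the thick subcategory of $D(V)$ generated by the complexes $g_+E$, where $Z$ is smooth, $g\colon Z\to V$ is proper, and $E$ is an isocrystal on $Z$.
\end{defi}

\begin{lemm}\label{generation}
The complex $\omega_V$ belongs to the thick subcategory generated by the $g_+\omega_Z$, with $Z$ smooth and $g\colon Z\to V$ proper.
\end{lemm}

\begin{proof}
We use induction on $\dim V$, and then on the number of components of that dimension. Choose a divisor $T$ of $P$ such that $V\setminus T$ is smooth and irreducible of dimension $\dim V$. By \cite[5.3.1]{C4}, recalled in the proof of \cite[2.2.1]{C}, the closure of $V\setminus T$ has an alteration $g\colon Z\to V$, with $Z$ smooth, such that $\omega_V\dg T$ is a direct summand of $g_+\omega_Z\dg T$. The induction hypothesis applies to $V\cap T$ and to $g^{-1}(T)$. The localization triangles of $\omega_V$ and $\omega_Z$ finish the proof.
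\end{proof}

\begin{prop}\label{twist}
Let $\E\in\Diso(V)$.
\begin{enumerate}
\item The functor $\E\tot-$ preserves $D(V)$ and commutes with $\sh W$ and $\Lambda_W$. Moreover, $\E\in\CC(V)$.
\item The categories $\CC$ are stable under $\DD$, $f^!$, proper $f_+$, $\dg W$ and $\sh W$. We have $\CC(V)\tot D(V)\subset D(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
1) We claim that, for all $M\in D(V)$,
\begin{equation}\label{eq-twist}
\E\tot M\in D(V)\qquad\text{and}\qquad\Lambda_W\bigl(\E\tot M\sh W\bigr)=0 .
\end{equation}
Suppose first that $V$ is smooth. The claim is local, so we may work on a smooth lifting of $V$. By d\'evissage we may replace $\E$ by an isocrystal $E$. The functor $E\otimes-$ is exact and has $E^\vee\otimes-$ as an adjoint on both sides. The transposition isomorphism $\D^\dag\otimes E\cong E\otimes\D^\dag$ (see \cite[2.3]{B2} and \cite{C2}) then shows that it preserves coherence, and that
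\[
\DD(E\otimes M)\cong E^\vee\otimes\DD M .
\]
It is also compatible with smooth pull-back, localization and extension of $\V$. Overholonomicity is defined by requiring coherence after iterating these operations and $\DD$ \cite[3.1]{C3}, so it is preserved. The second complex in \eqref{eq-twist} is, up to a shift, dual to $\Gamma_W(E^\vee\otimes(\DD M)\dg W)=0$.

Now let $V$ be arbitrary. By \ref{generation} and the projection formula, $M=M\tot\omega_V$ lies in the thick subcategory generated by the $g_+g^!M$, with $Z$ smooth and $g\colon Z\to V$ proper. So it suffices to prove each assertion of \eqref{eq-twist} for $M=g_+M'$. We have $\E\tot g_+M'=g_+(g^!\E\tot M')$, and $g_+$ commutes with $\sh W$ and $\Lambda_W$. This reduces us to the smooth case.

The complex $\E\tot\Lambda_WM$ is supported in $W$. Hence \eqref{eq-twist} identifies $\E\tot M\sh W\to\E\tot M\to\E\tot\Lambda_WM$ with the second triangle of \ref{operations} for $\E\tot M$. Finally, $\E=\E\tot\omega_V$ lies in the thick subcategory generated by the $g_+g^!\E$, so $\E\in\CC(V)$.

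2) Stability under $\DD$ and $f_+$ is clear. By base change, $f^!g_+E$ is a proper direct image of an object of $\Diso$, so it lies in $\CC$ by 1). Stability under $\Gamma_W$, $\dg W$ and $\sh W$ follows. The last assertion follows from $g_+E\tot M=g_+(E\tot g^!M)$.
\end{proof}

The next statement computes the interval $[\alpha,\beta]$ of Theorem \ref{thA} for an isocrystal on a singular variety. For a local complete intersection it is $[0,0]$.

\begin{coro}
Let $\dim V=v$, and suppose that $V$ is locally defined, as a set, by $N-v+e$ equations in a smooth variety of dimension $N$. If the fibres of $\E\in\Diso(V)$ lie in degree $v$, then $\E\in D^{[0,e]}$.
\end{coro}

\begin{proof}
The lower bound is \ref{pointwise}. By \ref{operations}, the complex $\omega_V[-v]=\Gamma_V\O[N-v]$ lies in $D^{\le e}$. By \ref{twist}, we have $i_x^+\E\cong i_x^!\E\otimes i_x^+\omega_V$. The dual of \ref{pointwise} now gives the upper bound.
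\end{proof}

\subsection{Acyclicity}

\begin{defi}\label{def-acyclic}
Let $b\colon V\to Y$ be a morphism and $M\in D(V)$. Let $Z$ be a smooth variety with a morphism to $Y$, let $h$ be a function on $Z$, and put $W=V(h)$. Write $b_Z\colon V_Z\to Z$ for the base change of $b$, and $M_Z$ for the extraordinary inverse image of $M$ on $V_Z$. By \ref{twist} we may form
\[
\Theta_{Z,h}(M)=\Lambda_W\bigl(M_Z\tot b_Z^!(\omega_Z\sh W)\bigr)\in D(V_Z).
\]
We say that $M$ is \emph{acyclic over $Y$} if all these complexes vanish. We say that $b$ is \emph{acyclic} if $\omega_V$ is acyclic over $Y$.
\end{defi}

\begin{prop}\label{acyclic}\leavevmode
\begin{enumerate}
\item Acyclic complexes form a thick subcategory. Acyclicity is local on $V$. It is preserved by base change on $Y$, by proper direct images over $Y$, and by $\E\tot-$ for $\E\in\Diso(V)$.
\item If $V$ is smooth over $B\times Y$ for some variety $B$, then $V\to Y$ is acyclic.
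\item Let $M$ be acyclic over $Y$, let $W=V(h)\subset Y$, and let $G\in\CC(Y)$. Then $\Lambda_W\bigl(M\tot b^!(G\sh W)\bigr)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
1) The functor $\Theta_{Z,h}$ is triangulated and local. It commutes with proper direct images by base change and the projection formula. It commutes with $\E\tot-$ by \ref{twist}. Stability under base change is built into the definition.

2) If $b$ is smooth, then $b_Z^!$ commutes with $\sh W$, so $b$ is acyclic. In general, apply \ref{generation} to $B$ and pull back to $V$. This shows that $\omega_V$ is generated by proper direct images of complexes $\omega_{V'}$ with $V'$ smooth over $Y$.

3) We may assume $G=g_+E$, with $g\colon Z\to Y$ as in the definition of $\CC$. By \ref{twist}, $G\sh W=g_+(E\tot\omega_Z\sh W)$. Use base change, the projection formula and \ref{twist} again. The complex in question becomes the direct image by $V_Z\to V$ of $b_Z^!E\tot\Theta_{Z,h\circ g}(M)=0$.
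\end{proof}

\section{Criteria for convergence}

The aim of this chapter is to recognize isocrystals among modules, by means of functors that commute with proper direct images.

\subsection{Extension across a smooth divisor}

\begin{vide}[Notation]\label{setting}
Let $\mathfrak Y$ be a connected smooth affine formal scheme with coordinates $t=t_1,\dots,t_d$. Assume that $\mathfrak H=V(t)$ is non-empty and connected, and let $u\colon\mathfrak H\hookrightarrow\mathfrak Y$ be the inclusion. Let $\sD$, $\sD_H$ and $A$ be the global sections of $\D^\dag_{\mathfrak Y,\Q}$, $\D^\dag_{\mathfrak Y}\dg H_\Q$ and $\O_{\mathfrak H,\Q}$. We identify coherent modules with their global sections. Put
\[
\Delta=\O\dg H/\O=\Gamma_H\O[1],\qquad u^*=u^![1].
\]
For a module $P$, the complex $u^*P$ is $t\colon P\to P$ in degrees $-1$ and $0$. We write $\bar P=P/tP$.

The coordinates identify the tube of $H$ with the product of $\mathfrak H_K$ and the open unit disc. Let $\cA\subset A[[t]]$ be its ring of functions. Let $\cR$ be the ring of Laurent series over $A$ that converge on some annulus $\rho<|t|<1$. If $E$ is an isocrystal on $H$, then $E\otimes_A\cA$ is a $\sD$-module and $E\otimes_A\cR$ is a $\sD_H$-module. Indeed, for a fixed level $m$, the operators $\lfloor i/p^m\rfloor!\,\partial_t^{[i]}$ are uniformly bounded on discs and annuli of radii close to $1$, and the powers of $p/t^{p^{m+1}}$ are bounded on such annuli.

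We shall use Kedlaya's extension theorem \cite[5.2.1, 5.3.3, 5.3.7]{K2} in the following form. Let $L$ be an isocrystal on $Y\setminus H$, overconvergent along $H$. Suppose that, over some non-empty open subset of $H$, we have $L\otimes\cR\cong E\otimes_A\cR$ for an isocrystal $E$ on that subset. Then $L=\widetilde L\dg H$ for an isocrystal $\widetilde L$ on $Y$.
\end{vide}

\begin{lemm}\label{taylor}
Let $P$ be a module such that $\bar P$ is an isocrystal on $H$. Then
\[
\tau(x)=\sum_{i\ge0}\overline{\partial_t^{[i]}x}\;t^i
\]
defines a $\sD$-linear map $P\to\bar P\otimes_A\cA$.
\end{lemm}

\begin{proof}
The space $\bar\sD=\sD/t\sD$ is a Hausdorff countable inductive limit of Banach $A$-modules. A presentation of $P$ gives an exact sequence $\bar\sD^{m_1}\to\bar\sD^{m_0}\to\bar P\to0$ whose first map is continuous. As $\bar P$ is finite projective over $A$, the second map has an $A$-linear section, which is continuous. The resulting continuous surjection $\bar\sD^{m_1}\oplus\bar P\to\bar\sD^{m_0}$ is open, by the open mapping theorem for such spaces \cite[8.8]{Sc}. Hence $\bar\sD^{m_0}\to\bar P$ is continuous for the Banach topology of $\bar P$.

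So for each $x\in P$, the map $Q\mapsto\overline{Qx}$ is continuous on $\bar\sD$. In particular $\lfloor i/p^m\rfloor!\,\overline{\partial_t^{[i]}x}$ is bounded in $i$ for every $m$. Thus $\tau(x)$ converges for $|t|<1$. The constant term of $Q\tau(x)$ equals $\overline{Qx}$ when $Q$ has finite order, and therefore for all $Q\in\sD$ by continuity. Applying this to the operators $\partial_t^{[i]}Q$ gives $Q\tau(x)=\tau(Qx)$.
\end{proof}

\begin{prop}\label{extension}
Let $P$ be a module which is an isocrystal of rank $r$ outside $H$.
\begin{enumerate}
\item If $t$ is injective on $P$ and $\bar P$ is an isocrystal of rank $r$, then $P$ is an isocrystal.
\item If $P$ is an isocrystal outside a closed subset $W\subsetneq H$, then $P/\H^0\Gamma_HP$ is an isocrystal.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=P\dg H=\sD_H\otimes_\sD P$. In the first case, $\tau$ induces a horizontal map $L\otimes\cR\to\bar P\otimes_A\cR$. Since $\tau(P)$ generates $\bar P\otimes_A\cA$ along $t=0$, this map has generic rank $r$. A horizontal map of vector bundles on a connected smooth rigid space has constant rank, so it is an isomorphism. Kedlaya's theorem therefore applies in both cases, and $L=\widetilde L\dg H$.

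Let $P'=P/\H^0\Gamma_HP$ be the image of $P$ in $L$. The quotient $\widetilde L/(\widetilde L\cap P')$ is an isocrystal that vanishes outside $H$. Hence $\widetilde L\subset P'$. Since $L/\widetilde L\cong u_+(\widetilde L/t\widetilde L)$, the Berthelot--Kashiwara theorem gives $P'/\widetilde L\cong u_+E$ for a subisocrystal $E$ of $\widetilde L/t\widetilde L$.

In the second case, $E$ vanishes outside $W$, so $E=0$. In the first case $\H^0\Gamma_HP=u_+\ker(t|P)=0$, so $P=P'$. Applying $u^*$ gives an exact sequence $0\to E\to\widetilde L/t\widetilde L\to\bar P\to0$. Comparing ranks, we get $E=0$.
\end{proof}

\subsection{Local solutions: the case of curves}

In this section $d=1$. Then $H$ is a closed point $s$ and $A$ is a finite extension of $K$. Dimensions are taken over $A$. For an isocrystal $L$ overconvergent at $s$, put
\[
\Sol(L)=\Hom_\nabla(L\otimes\cR,\cR),\qquad \sigma(L)=\dim\Sol(L).
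\]
Let $\cL_n=\bigoplus_{0\le i<n}\O\dg s(\log t)^i$. It is self-dual, and it is an iterated extension of $n$ copies of $\O\dg s$. The space $\Sol(L\otimes\cL_n)$ consists of the solutions of $L$ in $\cR[\log t]$ of degree $<n$ in $\log t$. The fraction field of $\cR[\log t]$ has $A$ as its field of constants. Hence
\[
\sigma(L\otimes\cL_n)\le\rk L\qquad\text{and}\qquad\sigma(\cL_n)=1 .
\]
The inequality is an equality if $L\otimes\cR$ is unipotent and $n\ge\rk L$.

\begin{lemm}\label{index}
If $L$ belongs to $D(Y)$, both cohomology spaces of $u^*(L\sh s)$ have dimension $\sigma(L)$.
\end{lemm}

\begin{proof}
For any module $P$, evaluation at $t=0$ gives a bijection $\Hom_\sD(P,\cA)\to\bar P^\vee$. It is injective by Taylor's formula and surjective by \ref{taylor}. Take $P=L\sh s$. We have $\cR/\cA\cong\Delta$, and $\Hom(P,\Delta)=0$ because $\Lambda_sP=0$. Hence
\[
\bar P^\vee=\Hom_\sD(P,\cA)=\Hom_\sD(P,\cR)=\Hom_{\sD_H}(L,\cR)=\Sol(L).
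\]
The last equality holds because an $\O\dg s$-linear map $L\to\cR$ is continuous. This settles degree $0$.

There is an exact sequence $0\to\Delta^\kappa\to L\sh s\to L\to\Delta^\gamma\to0$. Since $u^*L=0$ and $u^*\Delta=A[1]$, the cohomology of $u^*(L\sh s)$ has dimension $\kappa$ in degree $-1$ and $\gamma$ in degree $0$. The dual sequence is $0\to\Delta^\gamma\to L^\vee\sh s\to L^\vee\to\Delta^\kappa\to0$. Thus $\kappa=\sigma(L^\vee)$, and the Euler characteristic of $u^*(L\sh s)$ is
\[
\chi(L)=\sigma(L)-\sigma(L^\vee).
\]
Being an Euler characteristic, $\chi$ is additive in exact sequences. So $n|\chi(L)|=|\chi(L\otimes\cL_n)|\le\rk L$ for all $n$, and $\chi(L)=0$.
\end{proof}

\subsection{Test functors}

We return to the notation of \ref{setting}, with $d$ arbitrary.

\begin{defi}\label{def-test}
A \emph{test module} is a module $G\in\CC(Y)$ with the following properties: $G=G\sh H$, the module $G$ is an isocrystal outside $H$, and the cohomology modules of $\Gamma_HG$ are sums of copies of $\Delta$. The last condition is automatic if $d=1$. For $b\colon V\to Y$ and $M\in D(V)$, we put
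\[
T_G(M)=\Lambda_H\bigl(M\tot b^!G[d]\bigr).
\]
\end{defi}

Dualizing the definition of $\Delta$ gives an exact sequence $0\to\Delta\to\O\sh H\to\O\to0$. It shows that $\O\sh H$ is a test module. We write $T$ for the corresponding functor. The same sequence gives
\begin{equation}\label{eq-support}
\H^{-1}T(P)\cong\H^0T(P)\cong P\quad\text{for every module $P$ supported over $H$.}
\end{equation}

\begin{lemm}\label{test}
The functor $T_G$ commutes with proper direct images over $Y$, vanishes on complexes that are acyclic over $Y$, and has amplitude $[-1,0]$.
\end{lemm}

\begin{proof}
The first assertion follows from the projection formula, and the second from \ref{acyclic}. The third is local, so we may embed $V$ in a formal scheme with a smooth morphism $\pi$ to $\mathfrak Y$ extending $b$. Let $M$ be a module, and put $Q=M\tot b^!G[d]=M\otimes\pi^*G$. Then $Q\in D^{\le0}$, so $T_G(M)\in D^{\le0}$.

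For the lower bound, consider the triangle
\[
\Gamma_HQ\to T_G(M)\to\Gamma_H(Q\sh H)[1]\to .
\]
The complex $\Gamma_HQ=M\otimes\pi^*\Gamma_HG$ is an extension of copies of $\Gamma_HM[1]$ and $\Gamma_HM$, so it lies in $D^{\ge-1}$. Outside $H$ the module $G$ is locally projective over $\O$, so $Q$ is a module there. Hence $Q\sh H$ is a module, and the third term also lies in $D^{\ge-1}$.
\end{proof}

\begin{prop}\label{curve}
Let $d=1$. Let $P$ be a module on $Y$ which is an isocrystal outside $s$, and put $L=P\dg s$.
\begin{enumerate}
\item For every test module $G$, the two cohomology modules of $T_G(P)$ have the same length.
\item Suppose $T(P)=0$. Then $P$ is an isocrystal in each of the following cases:
\begin{enumerate}
\item $\DD L$ is a test module and $T_{\DD L}(P)=0$;
\item $L\otimes\cR$ is unipotent.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Write $G=L'\sh s$, where $L'=G\dg s$. Since $u^*$ commutes with $\otimes$, we have a triangle
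\[
u^*\bigl((L\otimes L')\sh s\bigr)\to u^*P\otimes_Au^*(L'\sh s)\to u^*T_G(P)\to .
\]
By \ref{index}, the first two terms have Euler characteristic zero. The cohomology modules of $T_G(P)$ are sums of copies of $\Delta$, so this proves 1).

If $T_G(P)=0$, the first arrow is an isomorphism. In degrees $-2$ and $0$ this reads
\[
\dim\ker(t|P)\cdot\sigma(L')=0,\qquad\sigma(L\otimes L')=\dim\bar P\cdot\sigma(L').
\]
Taking $L'=\O\dg s$, we see that $t$ is injective on $P$ and that $\dim\bar P=\sigma(L)$. By \ref{extension}, it remains to prove $\sigma(L)=\rk L$.

In case (a), take $L'=L^\vee$. We get $\sigma(L\otimes L^\vee)=\sigma(L)\sigma(L^\vee)$. The natural map
\[
\Sol(L)\otimes_A\Sol(L^\vee)\to\Sol(L\otimes L^\vee)=\mathrm{End}_\nabla(L\otimes\cR)
\]
is injective, because horizontal sections that are independent over $A$ are independent over $\cR$. So it is bijective. The identity of $L\otimes\cR$ therefore factors through $\cR^{\sigma(L)}$, and $\sigma(L)=\rk L$.

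In case (b), take $L'=\cL_n$ with $n>\rk L$. Then $G$ is an iterated extension of copies of $\O\sh s$, so it is a test module with $T_G(P)=0$. We get $\rk L=\sigma(L\otimes\cL_n)=\sigma(L)$.
\end{proof}

\section{Preservation of overconvergence}

\subsection{Preservation of convergence by a proper morphism}

\begin{prop}\label{convergence}
Let $b\colon V\to Y$ be proper, with $Y$ smooth. Let $M\in D(V)$ have its cohomology in degrees $[\alpha,\beta]$. Assume that $M$ belongs to $\CC(V)$ or has a Frobenius structure. Assume also that $M$ is acyclic over $Y$ outside a closed subset $\Sigma\subset V$ whose fibres have dimension $\le\delta$. Then $\H^j(b_+M)$ is an isocrystal for all $j\notin[\alpha-\delta,\beta+\delta]$. If $\Sigma$ is empty, this holds for all $j$.
\end{prop}

\begin{proof}
Put $N=b_+M$. Fix $j$ as in the statement, and put $P=\H^jN$. The question is local on $Y$.

\medskip
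$\bullet$ Step 1: {\it in the situation of \ref{setting}, for every test module $G$, at least one of $\H^{-1}T_G(P)$ and $\H^0T_G(P)$ vanishes.}

By \ref{test}, the complex $T_G(M)$ is supported in $\Sigma$ and lies in $D^{[\alpha-1,\beta]}$. By \ref{fibredim} applied to $\Sigma\to Y$, the complex $T_G(N)=b_+T_G(M)$ lies in $D^{[\alpha-\delta-1,\beta+\delta]}$. It is zero if $\Sigma$ is empty. Since $T_G$ has amplitude $[-1,0]$, there are exact sequences
\[
0\to\H^0T_G(\H^iN)\to\H^iT_G(N)\to\H^{-1}T_G(\H^{i+1}N)\to0 .
\]
Take $i=j$ if $j>\beta+\delta$, and $i=j-1$ if $j<\alpha-\delta$.

\medskip
$\bullet$ Step 2: {\it the proposition holds if $Y$ is a curve.}

Shrink $Y$ around a closed point $s$, so that we are in the situation of \ref{setting} and all $\H^iN$ are isocrystals outside $s$. By Step 1 and \ref{curve}, we have $T_G(P)=0$ for every test module $G$. Put $L=P\dg s$.

a) Suppose $M\in\CC(V)$. By \ref{isocrystals}, each cohomology module of $N\dg s$ is perfect over $\sD_H$, and its groups $\mathrm{Ext}^i(-,\sD_H)$ vanish for $i\ne1$. It therefore has projective dimension at most $1$. Hence $N\dg s$ is the direct sum of its shifted cohomology modules. Since $N\dg s\in\CC(Y)$, it follows that $L$ and $\DD L$ belong to $\CC(Y)$. Thus $\DD L$ is a test module, and \ref{curve} shows that $P$ is an isocrystal.

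b) Suppose that $M$ has a Frobenius structure. By the local monodromy theorem of Andr\'e, Kedlaya and Mebkhout \cite{K1}, the module $L\otimes\cR$ becomes unipotent over a finite separable extension of $k(s)((t))$. Realize this extension by a finite generically \'etale morphism of smooth curves $\pi\colon Y_1\to Y$ and a point $s_1$ above $s$. After shrinking $Y$, we may assume that $\pi$ is \'etale outside $s$.

Then $G=(\pi_+\O)\sh s$ is a test module. By the projection formula, $T_G(P)=0$ implies $T(\pi^!P)=0$ near $s_1$. As $\pi$ is finite and flat, $\pi^!P$ is a module. By \ref{curve} it is an isocrystal near $s_1$. Its fibre at $s_1$ is a scalar extension of the fibre of $P$ at $s$. So $u^*P$ lies in degree $0$ and has dimension $\rk L$, and we conclude by \ref{extension}.

\medskip
$\bullet$ Step 3: {\it $P$ is an isocrystal near the generic point of every prime divisor $H$ of $Y$.}

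By \ref{isocrystals}, we may shrink $Y$ around this point so that the following holds: we are in the situation of \ref{setting}, $P$ is an isocrystal of rank $r$ outside $H$, and $u^*P\in\Diso(H)$. Let $\phi=(t_2,\dots,t_d)\colon Y\to\A^{d-1}$. For a closed point $z$, let $c$ denote the inclusion of the fibre over $z$, either in $Y$ or in $V$. Put $c^*=c^![d-1]$.

We claim that $c^*M\in D^{[\alpha,\beta]}$ for $z$ in a dense open subset. The upper bound holds because the fibre is defined by $d-1$ equations. For the lower bound, stratify $V$ by smooth irreducible subvarieties $S$ on which $M$ pulls back to an object of $\Diso(S)$. By \ref{pointwise}, $i_x^!M\in D^{\ge\alpha+\dim S}$ for all $x\in S$. For general $z$, the fibre of $S$ over $z$ is empty or has dimension $\dim S-d+1$. A second application of \ref{pointwise} proves the claim. The same argument shows that each $c^*\H^iN$ is a module for general $z$.

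Since $\phi|_H$ is \'etale, we may take such a $z$ of the form $\phi(s)$ with $s\in H$. Step 2 applies to $c^*M$ over the smooth curve $\phi^{-1}(z)$. It shows that $c^*P=\H^j(c^*N)$ is an isocrystal, necessarily of rank $r$. Taking fibres at $s$, we find that the isocrystals $\H^{-1}u^*P$ and $\H^0u^*P$ have ranks $0$ and $r$. We conclude by \ref{extension}.

\medskip
$\bullet$ Step 4: {\it conclusion.}

Let $W$ be the complement of the largest open subset on which $P$ is an isocrystal. By Step 3 it has codimension at least $2$. Suppose that it is not empty. After shrinking $Y$ around a smooth closed point of $W$, we are in the situation of \ref{setting} with $W\subsetneq H$. By \ref{extension}, $P$ is an extension of an isocrystal by $P_0=\H^0\Gamma_HP$, and $P_0\ne0$. Isocrystals on $Y$ are acyclic over $Y$, so $T(P)=T(P_0)$. By \eqref{eq-support}, both cohomology modules of $T(P)$ are non-zero. This contradicts Step 1.
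\end{proof}

\subsection{Passage to overconvergence}

Until the end of this chapter, $a\colon(Y',X')\to(Y,X)$ is a proper morphism of properly $d$-realizable couples with $a^{-1}(Y)=Y'$, and $b\colon Y'\to Y$ is the induced morphism.

\begin{theo}\label{main}
Let $Y$ be smooth, and let $\E\in\Db{surcoh}{Y',X'}$ have its cohomology in degrees $[\alpha,\beta]$. Assume that its restriction $M$ to $(Y',Y')$ belongs to $\CC(Y')$ or is an overholonomic $F$-complex. Assume also that $M$ is acyclic over $Y$ outside a closed subset $\Sigma$ whose fibres have dimension $\le\delta$. Then $\H^j(a_+\E)$ is an overconvergent isocrystal on $(Y,X)$ for all $j\notin[\alpha-\delta,\beta+\delta]$. If $\Sigma$ is empty, this holds for all $j$.
\end{theo}

\begin{proof}
Proper direct images and the functors $\H^j$ preserve overcoherence \cite[2.3.1, 2.3.2, 4.2.9]{C}. So $\H^j(a_+\E)$ is overcoherent on $(Y,X)$. Its restriction to $(Y,Y)$ is $\H^j(b_+M)$ \cite[4.2.11]{C}, which is an isocrystal by \ref{convergence}. An overcoherent module on $(Y,X)$ whose restriction to $(Y,Y)$ is an isocrystal is an overconvergent isocrystal \cite[4.2.7]{C}.
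\end{proof}

\begin{coro}\label{main-isoc}
Theorem \ref{thA} holds.
\end{coro}

\begin{proof}
Let $\E\in\Db{isoc}{Y',X'}$, and let $M$ be its restriction to $(Y',Y')$. By \ref{twist}, $M\in\CC(Y')$. By \ref{acyclic}, $M=M\tot\omega_{Y'}$ is acyclic wherever $b$ is. The first assertion now follows from \ref{main}.

For the second, we must show that $q^!a_+\E$ lies in $D^{\mathrm b}_{\mathrm{isoc}}$ for every $q\colon(Y_1,X_1)\to(Y,X)$ with $Y_1$ smooth \cite[4.4.1]{C}. The functor $a_+$ commutes with this base change \cite[4.4.2]{C}, and acyclicity is preserved by it. So \ref{main} applies with $\Sigma=\emptyset$.
\end{proof}

\subsection{Optimality and converse}

\begin{prop}\label{sharp}
Let $0\le\delta\le n$. There is a flat projective morphism $b$ of relative dimension $n$, from a smooth variety to a smooth curve, with the following properties. Its non-smooth locus lies in one fibre and has dimension $\delta$. None of the modules $\H^j(b_+\O)$ with $|j|\le\delta$ is an isocrystal.
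\end{prop}

\begin{proof}
In $\mathbb P^{n-\delta+1}$, let $q_0$ define a quadric cone whose only singular point is its vertex. Let $q_1$ define a smooth quadric that misses this vertex. Let $f\colon Q\to Y$ be the family $q_0+tq_1=0$, over a neighbourhood $Y$ of $0\in\A^1$ where the other fibres are smooth. Then $Q$ is smooth, and $f$ has a single non-smooth point.

By \ref{convergence}, $\H^j(f_+\O)$ is an isocrystal for $j\ne0$. The Euler characteristics of the special and general fibres differ by one, so $\H^0(f_+\O)$ is not an isocrystal. Let $B$ be a product of $\delta$ elliptic curves, and let $b\colon Q\times B\to Y$ be the induced morphism. By base change, $b_+\O\cong f_+\O\otimes_KH^*(B)[\delta]$. Thus $\H^j(b_+\O)$ has the direct summand $\H^0(f_+\O)\otimes_KH^{\delta+j}(B)$, which is not an isocrystal for $|j|\le\delta$.
\end{proof}

\begin{theo}\label{converse}
Suppose that $b$ is acyclic outside a closed subset $\Sigma$ which is finite over $Y$. The following conditions are equivalent:
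\begin{enumerate}
\item $b$ is acyclic;
\item $a_+$ sends $\Db{isoc}{Y',X'}$ into $\Db{isoc}{Y,X}$;
\item $a_+\E\in\Db{isoc}{Y,X}$ for some $\E\in\Db{isoc}{Y',X'}$ whose fibres are all non-zero.
\end{enumerate}
\end{theo}

\begin{proof}
The implication $1\Rightarrow2$ is part of Theorem \ref{thA}. For $2\Rightarrow3$, take the constant object. Assume 3, and let $M$ be the restriction of $\E$ to $(Y',Y')$. Then $b_+M\in\Diso(Y)$ is acyclic over $Y$. Hence, for all $Z$ and $h$,
\[
b_{Z+}\bigl(M_Z\tot\Theta_{Z,h}(\omega_{Y'})\bigr)=b_{Z+}\Theta_{Z,h}(M)=\Theta_{Z,h}(b_+M)=0 .
\]
The complex $M_Z\tot\Theta_{Z,h}(\omega_{Y'})$ is supported in $\Sigma_Z$, which is finite over $Z$. By base change, each of its fibres is a direct summand of a fibre of its direct image, and so vanishes. The fibres of $M_Z$ are non-zero, so those of $\Theta_{Z,h}(\omega_{Y'})$ vanish. We conclude by \ref{pointwise}.
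\end{proof}

\section{Comparison with $\ell$-adic acyclicity}

Fix a prime $\ell\ne p$. Definition \ref{def-acyclic} makes sense for $\Q_\ell$-complexes, with $\omega_V$ the dualizing complex. It gives a notion of \emph{$\ell$-acyclic} morphism. By duality, this means that every base change map $b_Z^*Rj_*\Q_\ell\to Rj'_*\Q_\ell$ is an isomorphism, where $j$ and $j'$ are the inclusions of the loci $h\ne0$. This holds if $b$ is universally locally acyclic for $\mathbb Z/\ell$ \cite[XVI 1.1]{SGA4}. In this chapter we argue in both theories at once. On the $\ell$-adic side, a module is a perverse sheaf.

\subsection{Ranks and degrees}

\begin{vide}
On the $p$-adic side we use the overholonomic $F$-complexes on $V/K$ of \cite{AC1}. They are stable under the six operations. Their restriction to $(V,V)$ commutes with the operations of \ref{operations} and has the same fibres. Let $K_p(V)$ be the Grothendieck group of $F$-modules. Let $K_\ell(V)$ be the direct limit of the Grothendieck groups of constructible $\Q_\ell$-sheaves on models of $V$ over finitely generated subfields of $k$.

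Let $x$ be a closed point. In both theories, $\rk_x$ denotes the Euler characteristic of $i_x^!$. In the $p$-adic theory, $\deg_x$ is the valuation of the determinant of Frobenius on $i_x^!$, normalized to be $1$ on $K(-1)$. In the $\ell$-adic theory, the determinant of $i_x^!$ is an element of
\[
\varinjlim\nolimits_{k_1}\Hom\bigl(\mathrm{Gal}(k_1^{\mathrm{sep}}/k_1),\Q_\ell^\times\bigr)\otimes\Q,
\]
where $k_1$ runs through the finitely generated subfields of $k(x)$. The class of $\Q_\ell(-1)$ is non-zero in this vector space. We choose a linear form with value $1$ on it, and use it to define $\deg_x$. In both theories, the twist $(-1)$ adds the rank to the degree. Over a point, duality changes the sign of the degree.
\end{vide}

The next lemma is a numerical form of Gabber's theorem on independence of $\ell$. We prove it by Galois alterations, as in \cite{Z}.

\begin{lemm}\label{degrees}
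Consider a class on a quasi-projective variety, built from the classes $[\omega]$ by means of $f^!$, direct images by closed immersions, $\DD$, sums and differences. Its ranks and degrees are the same in the two theories.
\end{lemm}

\begin{proof}
For $g\colon Z\to V$ projective and $r\in\mathbb Z$, let $\langle Z,r\rangle\in K_p(V)\times K_\ell(V)$ be the pair of classes of $g_+\omega_Z(r)$. Let $R(V)$ be the group generated by these pairs. The groups $R$ are stable under direct images by closed immersions, and under $f^!$ by base change.

Suppose that $Z'\to Z$ is projective, and is a universal homeomorphism outside a closed subset $W\subset Z$ with inverse image $W'$. Localization gives
\[
\langle Z,r\rangle-\langle W,r\rangle=\langle Z',r\rangle-\langle W',r\rangle .
\]
By de Jong's theorem \cite[5.13, 5.15]{dJ}, we can arrange that $W$ and $W'$ are nowhere dense, and that $Z'$ is a disjoint union of quotients $\widetilde Z/G$, with $\widetilde Z$ smooth and connected and $G$ finite. By induction on the dimension, $R(V)$ is generated by the $\langle Z,r\rangle$ with $Z=\widetilde Z/G$.

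For such a quotient, of dimension $e$, the complex $\omega_Z$ is the $G$-invariant summand of the direct image of $\omega_{\widetilde Z}$, as one checks on fibres. Finite direct images are t-exact and commute with $\Gamma_W$ and $\Lambda_W$. So $\omega_Z[-e]$ is a module with no non-zero submodule or quotient of nowhere dense support. It is therefore the intermediate extension of its restriction to the smooth locus, and
\begin{equation}\label{eq-poincare}
\DD\omega_Z\cong\omega_Z(-e)[-2e].
\end{equation}
Thus $R(V)$ is stable under $\DD$.

It remains to compare the rank and degree of $\langle Z,0\rangle$ when $V$ is a point and $Z=\widetilde Z/G$. By \eqref{eq-poincare}, the degree is $-e/2$ times the rank in both theories. The ranks are the Euler characteristics of $Z$ in rigid cohomology (by \cite{AL}) and in $\ell$-adic cohomology. In both cohomologies $H^*(Z)=H^*(\widetilde Z)^G$. By the Lefschetz formula, both ranks equal the average over $g\in G$ of the intersection number of the graph of $g$ with the diagonal.
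\end{proof}

\subsection{The case of relative complete intersections}

\begin{theo}\label{ell}
Let $b\colon V\to Y$ have fibres of dimension $\le n$. Suppose that $V$ is locally defined, as a set, by $N-n$ equations in a smooth $Y$-scheme of relative dimension $N$. Then $b$ is acyclic if and only if it is $\ell$-acyclic.
\end{theo}

\begin{proof}
Fix $Z$, $h$ and $W$ as in \ref{def-acyclic}. We may assume all the varieties affine. We show that, in each theory, $\Theta_{Z,h}(\omega_V)$ vanishes as soon as all its degrees vanish. The theorem then follows from \ref{degrees}.

The functor $b^\diamond=b_Z^![-n]$ is t-exact. It is left exact by \ref{fibredim}, and right exact by \ref{operations} and the number of equations. For the $\ell$-adic analogues, see \cite[4.1.10, 4.2.4]{BBD}.

Let $\cL_r$ be the logarithmic local system of rank $r$ on $\mathbb G_m$. There are exact sequences
\[
0\to\cL_r\to\cL_{r+1}\to\cL_1(-r)\to0,\qquad0\to\cL_1\to\cL_{r+1}\to\cL_r(-1)\to0 .
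\]
Let $j$ be the inclusion of the locus $h\ne0$, in $Z$ or in $V_Z$, and let $P$ be a module on that locus, with Frobenius structure in the $p$-adic case. Beilinson's lemma (\cite[2.1]{Be}; \cite[2.4]{AC2} in the $p$-adic case) says that the kernel and cokernel of
\[
j_!(P\otimes h^*\cL_r)\to j_+(P\otimes h^*\cL_r)
\]
are killed by a fixed power of the monodromy operator. Hence, up to twist, they do not depend on $r$ for $r$ large.

Put $G_r=j_+h^*\cL_r$ on $Z$, and consider the morphisms of modules
\[
(b^\diamond G_r)\sh W\to b^\diamond(G_r\sh W)\to b^\diamond G_r .
\]
Let $\Theta_r$, $A_r$ and $B_r$ be the cone, kernel and cokernel of the first one. Up to shift and twist, $\Theta_1$ is $\Theta_{Z,h}(\omega_V)$. Beilinson's lemma on $Z$ and on $V_Z$ bounds the lengths of the kernels and cokernels of the second morphism and of the composite. So $A_r$ and $B_r$ have bounded length.

The two exact sequences give injections $A_r\to A_{r+1}$ and surjections $B_{r+1}\to B_r(-1)$. These are bijective for $r$ large. For such an $r$,
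\[
[\Theta_1(-r)]=[\Theta_{r+1}]-[\Theta_r]=[B_r(-1)]-[B_r].
\]
Hence $\rk_x\Theta_1=0$ and $\deg_x\Theta_1=\rk_xB_r$ for all $x$. A non-zero module has non-zero rank at a general point of a component of its support. So if all the degrees vanish, then $B_r=0$. It follows that $B_1=0$ and $[A_1]=-[\Theta_1]=0$, whence $\Theta_1=0$.
\end{proof}

\subsection{On the general case}

The following construction gives acyclic morphisms of a different kind. It also shows what would be needed to extend \ref{ell} to all morphisms.

\begin{prop}\label{obstruction}
Let $B\subset\mathbb P^N$ be a non-empty projective variety. Let $X$ be the variety of square matrices of size $N+1$ which are zero, or have rank one and image in $B$. Let $f_n\colon X^n/\mathfrak S_n\to\A^1$ be the sum of the traces. In each theory, $f_n$ is acyclic if and only if $B$ has no cohomology in odd degrees and its total Betti number is at most $n$.
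\end{prop}

\begin{proof}
Let $\mathbb V$ be the total space of $\O_B(-1)^{N+1}$. The natural map $\pi\colon\mathbb V\to X$ is proper, is an isomorphism outside $0$, and has fibre $B$ over $0$. So the cone $C$ of $\pi_+\omega_{\mathbb V}\to\omega_X$ is the shifted reduced homology $\widetilde H_*(B)[1]$, placed at the origin.

The trace is a non-zero linear form on each fibre of $\mathbb V\to B$. Hence $X^i\times\mathbb V$ is smooth over $X^i\times B\times\A^1$, the last coordinate being the sum of the traces. The cone of the equivariant map $\omega_{X^n}\to C^{\otimes n}$ is an iterated extension of shifts of proper direct images of the complexes $\omega_{X^i\times\mathbb V}$. By the first two parts of \ref{acyclic}, which also hold $\ell$-adically, this cone is acyclic over $\A^1$.

Push forward to the quotient and take invariants. We find that $f_n$ is acyclic if and only if $\mathrm{Sym}^nC$, placed at the origin, is acyclic over $\A^1$. By \eqref{eq-support}, this means $\mathrm{Sym}^nC=0$. That holds exactly when the cohomology of $C$ lies in odd degrees and has total dimension less than $n$.
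\end{proof}

Thus \ref{ell} for arbitrary morphisms would imply that the vanishing of the odd Betti numbers of a singular projective variety does not depend on $\ell$, including $\ell=p$. We know no proof of this. Theorems \ref{thA} and \ref{thB} do not depend on it.

\end{document}
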